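# Almost Envy-Free Allocations with Constant Maximin Shares on Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider indivisible goods that form the vertices of a graph, where every agent must receive a connected bundle. Outside special graph classes, no allocation of all the goods need be even approximately envy-free. We show that this obstacle disappears once goods may be left unallocated, at only a constant-factor cost in maximin shares. On every connected graph, any number of agents with additive valuations can be given connected bundles that are envy-free up to any outer good (EFX) and are worth at least 1/80 of their maximin shares. On trees, EFX is compatible with the full maximin share for all monotone valuations. The first result follows from a structure theorem for arbitrary monotone valuations, which we prove by applying Kakutani's theorem to a spanning tree that responds to the agents' demand.

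## 1 Introduction

Fair division offers two kinds of guarantee. An *envy* guarantee compares an agent's bundle with the bundles of others, while a *share* guarantee compares it with a benchmark computed from her own valuation. For indivisible goods, the standard examples are envy-freeness up to one good (EF1) and the maximin share (MMS) of Budish (2011). Neither implies the other, and one would like to have both.

When the goods lie on a path and bundles must be connected, the two fit together well. Bilò et al. (2022) found allocations that satisfy both EF1 and MMS for up to four agents, and Igarashi (2023) extended the existence of EF1 allocations to any number of agents. The model of Bouveret et al. (2017), however, allows an arbitrary graph, and there the known results on envy are mostly negative. Bilò et al. showed that EF1 fails for two agents unless the blocks of the graph form a path. For three agents, it fails on every tree other than the paths and the three-leaf star (Bei et al., 2022). Positive results for any number of agents cover only special graphs (see Bousquet et al., 2026).

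These impossibilities assume that every good is allocated. Dropping that assumption has been very productive for unconstrained goods (Caragiannis et al., 2019; Chaudhury et al., 2021). Since the empty allocation is envy-free, the question becomes how much value the agents can keep. Without connectivity constraints, the stronger property EFX is compatible with 2/3 of the maximin share (Akrami and Rathi, 2025; see also Akrami et al., 2026). Does a result of this kind survive connectivity constraints?

We prove that it does, on every graph. For $n$ agents with additive valuations, there is a partial connected allocation with three properties:

- it is EFX;
- no agent envies a connected set of unallocated goods;
- every agent receives at least 1/80 of her maximin share, and at least her full 1-out-of-$80n$ maximin share.

The underlying theorem needs only monotone valuations. It gives an EFX allocation and a set $Y$ of fewer than $n$ vertices such that the rest of the graph is covered by connected sets that nobody envies. All but $80(n-|Y|)$ of these sets are whole components of $G-Y$. On trees, the exceptional sets are not needed. Table 1 compares these results with earlier ones.

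| Graph | Valuations | Envy | Share | Reference |
|---|---|---|---|---|
| path, $n\le4$ | monotone | EF1 (complete) | MMS | Bilò et al. |
| tree | additive | none | MMS | Bouveret et al. |
| complete graph | additive | EFX (partial) | 2/3-MMS | Akrami and Rathi |
| **tree** | **monotone** | **EFX (partial)** | **MMS** | Theorem 4.1 |
| **any connected graph** | **additive** | **EFX (partial)** | **1/80-MMS** | Theorem 6.1 |

*Table 1. Simultaneous envy and share guarantees with connected bundles.*

The closest earlier work on graphs concerns shares alone. Constant fractions of the maximin share are known for cycles (Lonc and Truszczynski, 2020), for graphs without large induced stars (Lonc, 2023), and for block-cactus and complete multipartite graphs (Blažej et al., 2025). Blažej et al. ask whether a constant is possible on all graphs. Theorem 6.1 implies that it is, but our concern is the compatibility of shares with envy, which does not follow from a share guarantee (Example 2.4). For identical valuations, Casel et al. (2021) compute a 1/3-approximation. Their balanced crown decomposition is the model for the separator $Y$ above.

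All our proofs use a *menu* of connected sets that changes with the demand placed on it. The menu is built from the graph alone. A fixed point gives a fractional allocation in which few demanded sets overlap, and a lemma of Haxell (1995) rounds it without changing any bundle. This is why EFX holds exactly. On trees, the menu comes from knives that may cover items, as in Bilò et al. and in the spirit of Berger's (2005) KKM theorem for trees. On other graphs, it comes from minimum spanning trees with vertex penalties. Such penalties go back to Held and Karp (1970), and the extraction of a separator from a spanning tree that cannot be improved resembles the argument of Fürer and Raghavachari (1994).

## 2 Preliminaries

Let $N=[n]$ be the set of agents and let $G=(V,E)$ be a connected graph on $m$ items. A *bundle* is a subset of $V$ that is empty or induces a connected subgraph. Agent $i$ has a valuation $u_i$ on bundles with $u_i(\emptyset)=0$. Valuations are always *monotone*: $S\subseteq S'$ implies $u_i(S)\le u_i(S')$. A valuation is *additive* if $u_i(S)=\sum_{v\in S}u_i(\{v\})$.

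A *partial allocation* $A$ assigns pairwise disjoint bundles $A(1),\dots,A(n)$ to the agents. It is *complete* if they cover $V$. A bundle $S$ is *unenvied* if $u_i(S)\le u_i(A(i))$ for every agent $i$.

**Definition 2.1 (EFX).** A partial allocation is *EFX* if every bundle that is a proper subset of some $A(j)$ is unenvied.

Every bundle properly contained in $A(j)$ misses some good whose removal leaves $A(j)$ connected. So this is envy-freeness up to any outer good in the sense of Bilò et al., and it implies EF1.

For $d\ge n$, let $\mathrm{MMS}_i^d$ be the largest $t$ such that $G$ contains $d$ pairwise disjoint bundles, each worth at least $t$ to agent $i$. As $G$ is connected, these bundles can be extended to a partition of $V$. The *maximin share* is $\mathrm{MMS}_i=\mathrm{MMS}_i^n$.

The first example shows that goods must be left unallocated. The next two show that neither guarantee can be obtained by a simple repair of the other.

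**Example 2.2.** Two agents value every vertex of a star with $p$ leaves at 1. In a complete allocation, the agent without the center has at most one item, while the other has at least $p$.

**Example 2.3.** Attach a leaf to each vertex of a $p$-vertex path. Agent 1 values the two ends of the path at 1, agent 2 values each attached leaf at 1, and all other values are 0. Give the path to agent 1 and one leaf to agent 2. This is EFX, no unallocated bundle is envied, and no Pareto improvement exists. Yet agent 2 receives 1, while her maximin share is $\lfloor p/2\rfloor$.

**Example 2.4.** Cut a path into $n\ge2$ intervals of $n^2$ items and give the $i$-th interval to agent $i$. Agents $1,\dots,n-1$ value every item at 1. Agent $n$ values only the items in positions $n,2n,\dots,(n-1)n$. Everyone receives her maximin share. If we shrink the bundles until EF1 holds, agent 1 keeps at most one item valued by agent $n$, and hence at most $2/n$ of her share.

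We will finish our constructions with the following step, taken from Chaudhury et al. (2021).

**Lemma 2.5.** *Every EFX partial allocation can be turned into an EFX partial allocation in which no agent is worse off and every bundle of unallocated items is unenvied.*

*Proof.* While some bundle of unallocated items is envied, choose an inclusion-minimal one and give it to an agent who envies it. She releases her old bundle. By minimality, EFX is preserved. One utility rises and none falls, so the process ends. ∎

## 3 From menus to EFX allocations

This section contains the only part of the existence proofs that involves valuations.

### 3.1 Independent transversals

We use the following form of Haxell's theorem, and include her argument for completeness.

**Lemma 3.1 (Haxell, 1995).** *Let $H$ be a finite graph whose vertices are partitioned into classes $H_1,\dots,H_n$. Suppose that for every nonempty $I\subseteq[n]$ and every set of at most $|I|-1$ edges, some vertex of $\bigcup_{i\in I}H_i$ is adjacent to no endpoint of these edges. Then $H$ has an independent set with one vertex from each class.*

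*Proof.* By induction, there is an independent set $R$ with one vertex from each of $H_1,\dots,H_{n-1}$. For a sequence $z_1,\dots,z_k$ of vertices, let $R_j$ be the set of neighbors of $z_j$ in $R$. Call the sequence a *chain* if $R_j\ne\emptyset$ for $j<k$, and each $z_j$ satisfies two conditions:

- it lies in $H_n$ or in the class of a vertex of $R_1\cup\dots\cup R_{j-1}$;
- it has no neighbor in $\{z_1,\dots,z_{j-1}\}\cup R_1\cup\dots\cup R_{j-1}$.

The sets $R_j$ are disjoint, so $k\le n$. Choose $R$ and a chain for which $(|R_1|,\dots,|R_k|,\infty)$ is lexicographically least.

If all the $R_j$ were nonempty, the hypothesis, applied to the edges from each $z_j$ to $R_j$, would let us extend the chain. So $k\geq 1$ and $R_k=\emptyset$. If $z_k$ were in the class of some $z\in R_j$, we could replace $z$ by $z_k$ in $R$. Then $z_1,\dots,z_j$ would be a chain with the same $R_1,\dots,R_{j-1}$ and a smaller $R_j$, a contradiction. Hence $z_k\in H_n$, and $R\cup\{z_k\}$ is the required set. ∎

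### 3.2 The menu lemma

A *demand* $d$ assigns a nonnegative weight to every nonempty bundle, with total weight $n-\frac12$. A bundle $Z$ is *demanded* if $d(Z)>0$. Let $D$ be the simplex of demands.

**Definition 3.2.** A *menu* consists of:

- a nonempty compact convex set $\Omega$ in a Euclidean space;
- a correspondence $\Phi$ from $D\times\Omega$ to $\Omega$ with a closed graph and nonempty convex values;
- for each nonempty bundle $Z$, a relatively open set of *states* $(d,\omega)\in D\times\Omega$ in which $Z$ is *on offer*.

A state is *stable* if $\omega\in\Phi(d,\omega)$. The menu is *uncongested* if the following holds in every stable state in which all demanded bundles are on offer: for any two intersecting demanded bundles $Z,Z'$, possibly equal, the bundles that meet $Z\cup Z'$ have total demand at most 1.

**Lemma 3.3 (Menu Lemma).** *Let $\mathfrak F$ be a collection of nonempty families of nonempty bundles. Suppose there is an uncongested menu such that, in every stable state, all members of some family in $\mathfrak F$ are on offer. Then for all monotone valuations there are an EFX partial allocation and a family in $\mathfrak F$ whose members are all unenvied.*

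*Proof.* The conclusion depends only on how each agent orders the bundles, so we may assume that all valuations are integer-valued.

For each $Z$, choose a continuous function $\varphi_Z\ge0$ on states that is positive exactly where $Z$ is on offer. The stable states form a compact set, on which $\max_{\mathcal Z\in\mathfrak F}\min_{Z\in\mathcal Z}\varphi_Z$ is continuous and positive. After scaling and truncating, we may therefore assume that $\varphi_Z\le1$ and that

$$\text{in every stable state, some }\mathcal Z\in\mathfrak F\text{ has }\varphi_Z=1\text{ for all }Z\in\mathcal Z.\tag{3.1}$$

**Construction of the labels.** A *label* is a triple $(i,S,Z)$, where $i$ is an agent, $Z$ is a nonempty bundle, and $S\subseteq Z$ is a bundle. Consider points $(\nu,y,\omega)$, where $\nu$ is a nonnegative weighting of the labels with total $n-\frac12$, $y\in\prod_i[0,u_i(V)+1]$, and $\omega\in\Omega$.

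Let $\nu_i$ be the weight of agent $i$'s labels, and let $d(Z)$ be the weight of the labels with third entry $Z$. Define the thresholds

$$\tau_i=y_i+\max_Z\varphi_Z(d,\omega)\,u_i(Z).$$

The label $(i,S,Z)$ is *valid* if $Z$ is on offer and

$$u_i(S)>\tau_i-\tfrac12,\qquad u_j(S')<\tau_j+\tfrac12\quad\text{for all agents }j\text{ and bundles }S'\subsetneq S.\tag{3.2}$$

Validity is an open condition. So for each label $\ell$ there is a continuous function $\psi_\ell\ge0$ that is positive exactly where $\ell$ is valid.

**The fixed point.** Map $(\nu,y,\omega)$ to the set of all $(\nu',y',\omega')$ such that:

- $\nu'$ maximizes $\sum_\ell\nu'_\ell\,\psi_\ell(\nu,y,\omega)$;
- each $y'_i$ maximizes $y'_i(\nu_i-1)$;
- $\omega'\in\Phi(d,\omega)$.

This correspondence on a compact convex set has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point, which we now fix. Its state is stable.

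Some agent $j$ has $\nu_j<1$, and therefore $y_j=0$. Then some bundle $Z$ on offer has $u_j(Z)\ge\tau_j$. Indeed, if $\tau_j>0$ we take the maximizer in the definition of $\tau_j$, and otherwise any bundle on offer will do. Choose an inclusion-minimal bundle $S\subseteq Z$ such that $u_i(S)\ge\tau_i$ for some agent $i$. The label $(i,S,Z)$ is valid. Since a valid label exists, the choice of $\nu$ implies that every label of positive weight is valid.

If $\nu_i>1$, then $\tau_i\ge u_i(V)+1$, so agent $i$ has no valid label, a contradiction. Thus $\nu_i\le1$ for all $i$. As the total weight is $n-\frac12$,

$$\sum_{i\in I}\nu_i\ge|I|-\tfrac12\qquad\text{for every }I\subseteq N.\tag{3.3}$$

**Rounding into an allocation.** Form a graph on the labels of positive weight, with one class for each agent. Join two labels if their third entries intersect. Since the menu is uncongested, the neighbors of the two ends of any edge have total weight at most 1. So the endpoints of $|I|-1$ edges are adjacent to weight at most $|I|-1$. By (3.3), Lemma 3.1 applies. It gives valid labels $(i,S_i,Z_i)$, one for each agent, with pairwise disjoint sets $Z_i$.

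Set $A(i)=S_i$. For every bundle $S'\subsetneq S_j$, (3.2) gives

$$u_i(S')<\tau_i+\tfrac12<u_i(S_i)+1.$$

By integrality, $S'$ is unenvied, so $A$ is EFX. For the family $\mathcal Z$ in (3.1), every $Z\in\mathcal Z$ satisfies $u_i(Z)\le\tau_i<u_i(S_i)+\frac12$. Hence these bundles are unenvied too. ∎

In the next two sections we assume $m\ge n$. If $m<n$, we give each item to a different agent, and both theorems hold with $Y=V$.

## 4 EFX existence for trees

Let $G$ be a tree with root $r$. We place at most $n-1$ knives on its vertices and edges, roughly one for each unit of demand, and offer the bundles that contain no knife. No auxiliary variables are needed, so $\Omega$ is a single point.

**Placement of the knives.** The *top* of a nonempty bundle is its vertex closest to $r$. Let $\mu(v)$ be the total demand of the bundles with top $v$. Put $\varepsilon=1/(2m)$ and define

$$a(v)=\mu(v)+\sum_{w\text{ child of }v}(a(w)+\varepsilon),\qquad p(v)=\lfloor a(v)\rfloor,\qquad q(v)=\lceil a(v)+\varepsilon\rceil-1.$$

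Place $p(v)-\sum_{w\text{ child of }v}q(w)$ knives on each vertex $v$. For $v\ne r$, place $q(v)-p(v)$ knives on the edge from $v$ to its parent. These numbers are nonnegative. They sum to $p(r)$, which is at most $n-1$ because $a(r)<n$.

For a bundle $Z$ with top $z$, let $\partial Z$ be the set of vertices outside $Z$ whose parent is in $Z$. The number of knives on the vertices and edges of $Z$ is

$$\kappa(Z)=p(z)-\sum_{w\in\partial Z}q(w).$$

We offer $Z$ if $\kappa(Z)=0$. This condition is open, since $p$ is upper semicontinuous and $q$ is lower semicontinuous in the demand.

**The menu is uncongested.** If $Z$ is on offer, then

$$\mu(Z)\le a(z)-\sum_{w\in\partial Z}(a(w)+\varepsilon)<p(z)+1-\sum_{w\in\partial Z}q(w)=1.$$

Suppose all demanded bundles are on offer, and let $Z,Z'$ be two that intersect. The union of the demanded bundles meeting $Z\cup Z'$ is a subtree without knives. It contains the tops of all these bundles, so their total demand is less than 1.

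**An EFX allocation.** Let $Y$ consist of the vertices that carry a knife and the lower endpoints of the edges that carry one. Then $|Y|\le n-1$, and every component of $G-Y$ is on offer. Apply Lemma 3.3, where $\mathfrak F$ contains the family of components of $G-Y$ for each $Y$ with $|Y|\le n-1$. Among any $n$ disjoint bundles, one avoids $Y$ and so lies in a component of $G-Y$. This gives the following.

**Theorem 4.1.** *On a tree, for any number of agents with monotone valuations, there are an EFX partial allocation $A$ and a set $Y$ of at most $n-1$ items such that every component of $G-Y$ is unenvied. In particular, $u_i(A(i))\ge\mathrm{MMS}_i$ for every agent $i$.*

## 5 EFX existence for arbitrary graphs

On a general graph, it is not enough to cut a fixed spanning tree. A knife on a vertex of high tree degree leaves many small pieces. Their union may be connected in $G$ and may hold nearly all of an agent's value. We therefore let the spanning tree move. A vertex in excess demand is penalized, so that the pieces hanging from it attach elsewhere if they can. The outcome has the following form.

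**Definition 5.1.** A *layout* is a pair $(Y,\mathcal Z)$, where $Y\subseteq V$ has at most $n-1$ items and $\mathcal Z$ is a family of nonempty bundles with union $V\setminus Y$. We require that all but at most $80(n-|Y|)$ members of $\mathcal Z$ are components of $G-Y$.

The members of $\mathcal Z$ may overlap.

### 5.1 Construction of the menu

**Spanning trees.** Let $G^+$ be $G$ together with a new vertex $\infty$ adjacent to all of $V$. For a spanning tree $T$ of $G^+$ and a vertex $v\in V$, the *branches* of $v$ are the components of $T-v$ that do not contain $\infty$. For a nonempty bundle $Z$, let $\mathrm{top}_T(Z)$ be the vertex of $Z$ closest to $\infty$ in $T$, with ties broken by a fixed order. If two intersecting sets are both connected in $T$, then the top of one lies in the other.

The set $\Omega$ consists of the pairs $(x,\rho)$, where $x\in[0,n]^V$ is a vector of *penalties* and $\rho$ is a probability distribution on the spanning trees of $G^+$. In a state $(d,x,\rho)$, the *mass* of a vertex is

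$$\mu(v)=\sum_T\rho(T)\sum_{Z:\ \mathrm{top}_T(Z)=v}d(Z).$$

Masses depend continuously on the state, and $\mu(V)=n-\frac12$.

**Edge weights.** Fix numbers $b_e\in(0,1)$, one for each edge of $G^+$, that together with 1 are linearly independent over $\mathbb Q$. Fix a continuous function $g$ with $g(s)=n+1$ for $s\le\frac1{12}$ and $g(s)=-1$ for $s\ge\frac1{10}$. Define

$$w(uv)=b_{uv}+\max(x_u,x_v)\quad(uv\in E),\qquad w(v\infty)=b_{v\infty}+g(\mu(v)).$$

A *minimum tree* is a spanning tree of $G^+$ of least weight. We use two standard facts.

- **(T1)** In a minimum tree, every edge on the path between the ends of an edge $e$ has weight at most $w(e)$.
- **(T2)** An edge that is the unique heaviest edge of a cycle is in no minimum tree.

If $\mu(v)\ge\frac1{10}$, then $w(v\infty)<0$, while all edges of $G$ have positive weight. By (T1), such a vertex is adjacent to $\infty$ in every minimum tree.

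**Adjusting the penalties.** Fix a continuous function $h$ with $0\le h(s)\le s$, such that $h(s)=s$ for $s\le\frac1{16}$ and $h(s)=0$ for $s\ge\frac1{12}$. The *load* of $v$ counts its own mass and the mass of its small branches:

$$L(v)=\mu(v)+\sum_T\rho(T)\sum_{B\text{ branch of }v\text{ in }T}h(\mu(B)).$$

Let $\Phi(d,x,\rho)$ consist of the pairs $(x',\rho')$ such that $\rho'$ is supported on minimum trees and each $x'_v\in[0,n]$ maximizes

$$x'_v\cdot\min\{\mu(v)-\tfrac1{10},\ L(v)-1\}.$$

This correspondence has a closed graph and nonempty convex values. In a stable state, $\rho$ is supported on minimum trees, and

$$x_v>0\ \Longrightarrow\ \mu(v)\ge\tfrac1{10}\text{ and }L(v)\ge1,\tag{5.1}$$

$$x_v<n\text{ and }\mu(v)>\tfrac1{10}\ \Longrightarrow\ L(v)\le1.\tag{5.2}$$

**The bundles on offer.** A bundle $Z$ is on offer if it is connected in every minimum tree and has a *center* $v\in Z$ with $\mu(Z\setminus\{v\})<\frac18$ such that one of the following holds:

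- **(a)** $\mu(v)<\frac18$;
- **(b)** $\mu(v)>\frac1{10}$, $x_v<n$, and in every minimum tree, each vertex of $Z\setminus\{v\}$ lies in a branch of $v$ of mass less than $\frac1{16}$.

A small change of the state creates no new minimum trees, and all the inequalities are strict. So being on offer is an open condition.

We call a vertex *crowded* if its mass is at least $\frac18$. If a bundle on offer contains a crowded vertex, then that vertex is its center and (b) holds.

### 5.2 Bounding the congestion

**Proposition 5.2.** *The menu is uncongested.*

*Proof.* Take a stable state in which all demanded bundles are on offer. Let $Z,Z'$ be intersecting demanded bundles, and let $\mathcal N$ be the family of demanded bundles that meet $Z\cup Z'$.

*Suppose some $Z_0\in\mathcal N$ contains a crowded vertex $v$.* Then $L(v)\le1$ by (b) and (5.2). For a minimum tree $T$, let $R_T$ consist of $v$ and its branches of mass less than $\frac1{16}$.

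Every demanded bundle that meets $R_T$ is contained in $R_T$. If the bundle contains $v$, this follows from (b). Otherwise it is connected in $T-v$, and so lies in a single branch.

Applying this first to $Z_0$, then to $Z$ and $Z'$, and then to the rest of $\mathcal N$, we see that all members of $\mathcal N$ lie in $R_T$. So do their tops, with respect to any tree. Hence $d(\mathcal N)\le\mu(R_T)$. Averaging over $T$ gives $d(\mathcal N)\le L(v)\le1$.

*Suppose no member of $\mathcal N$ contains a crowded vertex.* Then every member has mass less than $\frac14$. Let $\mathcal K$ be the family of members of $\mathcal N$ that contain some given vertex. For each minimum tree $T$ and all $Z_1,Z_2\in\mathcal K$, the top of one lies in the other. Summing with weights $d(Z_1)d(Z_2)$ and averaging over $T$, we obtain

$$d(\mathcal K)^2\le2\sum_{Z_1\in\mathcal K}d(Z_1)\,\mu(Z_1)\le\tfrac12\,d(\mathcal K).$$

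Thus $d(\mathcal K)\le\frac12$.

The set $Z\cup Z'$ is connected in every minimum tree $T$. So each member of $\mathcal N$ either has its top in $Z\cup Z'$ or contains $\mathrm{top}_T(Z\cup Z')$. Averaging over $T$ once more,

$$d(\mathcal N)\le\mu(Z\cup Z')+\tfrac12\le1.\qquad∎$$

### 5.3 Finding a layout

**Proposition 5.3.** *In every stable state, there is a layout $(Y,\mathcal Z)$ such that all members of $\mathcal Z$ are on offer.*

*Proof.* We first choose $Y$, then show that the minimum trees nearly agree on the part of $G-Y$ that matters, and finally cover that part.

**Step 1: the separator.** By (5.1), each vertex with a positive penalty is adjacent to $\infty$ in every minimum tree. In each such tree, these vertices and their branches are pairwise disjoint. Their loads therefore sum to at most $\mu(V)<n$. Each load is at least 1, so at most $n-1$ penalties are positive.

Hence there is $t\in\{0,\dots,n-1\}$ such that no penalty lies in $(t,t+1]$. Put

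$$Y=\{v:x_v>t+1\}.$$

Then $|Y|\le n-1$, and every vertex outside $Y$ has $x_v\le t<n$.

Call an edge of $G^+$ *cheap* if its weight is less than $t+1$. An edge of $G$ is cheap exactly when it avoids $Y$. If $v\infty$ is cheap, then $\mu(v)>\frac1{12}$.

Let $T$ be a minimum tree and $C$ a component of $G-Y$. By (T1), the path in $T$ between the ends of an edge of $G[C]$ consists of cheap edges. It visits $\infty$ at most once, so

$$\text{this path lies in }C\cup\{\infty\}.\tag{5.3}$$

If $T[C]$ is disconnected, each of its components has an edge of $G[C]$ leaving it. Applying (5.3) to this edge shows that

$$T[C]\text{ is connected, or each of its components has a cheap edge of }T\text{ to }\infty.\tag{5.4}$$

Now let $B$ be a branch of a vertex of $Y$. It contains no neighbor of $\infty$ in $T$, and in particular no vertex of $Y$. So it is a component of $T[C]$ for some $C$, and (5.4) forces $B=C$. Thus every branch of a vertex of $Y$ is a component of $G-Y$.

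Call a component of $G-Y$ *light* if its mass is less than $\frac1{12}$. By (5.4), a light component is connected in every minimum tree, so it is on offer by (a). Let $W$ be the union of the other components. These contribute nothing to the loads of $Y$, because $h$ vanishes on their masses. Therefore

$$|Y|\le\sum_{v\in Y}L(v)\le\mu(V)-\mu(W),\qquad\text{so}\qquad\mu(W)<n-|Y|.\tag{5.5}$$

It remains to cover $W$ by at most $80\mu(W)$ subsets of $W$ that are on offer.

**Step 2: there are few ties.** Call an edge of $G^+[W\cup\{\infty\}]$ *tied* if another edge of this graph has the same weight. Let

$$\Lambda=\{x_v:v\in W,\ x_v>0\}\ \cup\ \{g(\mu(v)):v\in W,\ \tfrac1{12}<\mu(v)<\tfrac1{10}\}.$$

By (5.1), each vertex contributes at most one number to $\Lambda$, and only if its mass exceeds $\frac1{12}$. So $|\Lambda|\le12\mu(W)$. For every edge $e$ of this graph, $w(e)-b_e$ is an integer or belongs to $\Lambda$.

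In each class of $p\ge2$ edges of equal weight, fix one edge $e_0$ and form the $p-1$ differences $b_e-b_{e_0}$. All these differences, together with 1, are linearly independent over $\mathbb Q$. They lie in the rational span of $\Lambda\cup\{1\}$, so there are at most $|\Lambda|$ of them. Since $p\le2(p-1)$,

$$\text{at most }24\mu(W)\text{ edges are tied.}\tag{5.6}$$

An untied edge of $G[W]$ lies in all minimum trees or in none. Indeed, if some minimum tree omits it, then by (T1) and (5.3) it is the unique heaviest edge of a cycle, and (T2) applies.

**Step 3: a common forest.** Fix a minimum tree $T$. By (5.4) and the definition of $W$, every component of $T[W]$ has mass at least $\frac1{12}$. It contains at most one crowded vertex, since crowded vertices are adjacent to $\infty$ in $T$.

Let $F$ be $T[W]$ with the tied edges deleted. By Step 2, $F$ is contained in every minimum tree.

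Let $v\in W$ be crowded, and let $B$ be a component of $F-v$ joined to $v$ in $F$. Call $B$ *plain* if $\mu(B)<\frac1{16}$ and no tied edge is incident with $B$.

A plain set $B$ is a branch of $v$ in every minimum tree $T'$. To see this, note that $T'$ contains $F$ and the edge $v\infty$. Any edge of $T'[W]$ incident with $B$ is untied, and so belongs to $F$. An edge of $T'$ from $B$ to $\infty$ or to $Y$ would close a cycle through $\infty$. There are no edges from $B$ to light components. So the only edge of $T'$ leaving $B$ is the one to $v$.

Obtain $F'$ from $F$ by deleting the edges that join a crowded vertex to a set $B$ that is not plain. Consider a component of $F'$ that is not incident with a tied edge. It contains a crowded vertex, or is one of the non-plain sets, or is a component of $T[W]$. In each case its mass is at least $\frac1{16}$. Each tied edge is incident with at most two components, so by (5.6) the number of components of $F'$ is at most

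$$16\mu(W)+48\mu(W)=64\mu(W).\tag{5.7}$$

**Step 4: the cover.** Root each component of $F'$ at its crowded vertex if it has one, and arbitrarily otherwise. While the remaining tree has mass at least $\frac1{16}$, choose a lowest vertex $v$ whose subtree has mass at least $\frac1{16}$. Each child subtree of $v$ has mass less than $\frac1{16}$.

- If the child subtrees have total mass at least $\frac1{16}$, select some of them with total mass in $[\frac1{16},\frac18)$. Output their union together with $v$. Delete these subtrees but keep $v$.
- Otherwise, output the subtree of $v$ and delete it.

At the end, output what remains, if it is nonempty.

Every output set is connected in $F$, and hence in every minimum tree. In a component without a crowded vertex, every output set is on offer by (a). In a component with a crowded root, the child subtrees of the root are plain. Each output set then consists of the root and some of these subtrees, and is on offer by (b).

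Each round deletes mass at least $\frac1{16}$, and each component leaves at most one remainder. By (5.7), we output at most $16\mu(W)+64\mu(W)=80\mu(W)$ sets, which is less than $80(n-|Y|)$ by (5.5). Together with the light components, they form the required family $\mathcal Z$. ∎

Since $m\ge n$, the family $\mathcal Z$ of a layout is nonempty. We can therefore apply Lemma 3.3, with $\mathfrak F$ the collection of these families, followed by Lemma 2.5. This proves our structure theorem.

**Theorem 5.4.** *On every connected graph, for any number of agents with monotone valuations, there are an EFX partial allocation and a layout $(Y,\mathcal Z)$ such that every member of $\mathcal Z$ and every bundle of unallocated items is unenvied.*

## 6 Maximin share allocations

A layout limits the number of pieces over which an agent's value can be spread. The factor $n-|Y|$ in its definition is what makes this useful: each vertex of $Y$ can destroy one part of her maximin partition, but it also lowers the number of pieces.

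**Theorem 6.1.** *On every connected graph, for any number of agents with additive valuations, there is an EFX partial allocation $A$ in which no bundle of unallocated items is envied and*

$$u_i(A(i))\ \ge\ \min\Big\{1,\frac d{80n}\Big\}\cdot\mathrm{MMS}_i^d\qquad\text{for all agents }i\text{ and all }d\ge n.$$

*In particular, $u_i(A(i))\ge\frac1{80}\mathrm{MMS}_i$ and $u_i(A(i))\ge\mathrm{MMS}_i^{80n}$.*

*Proof.* Take $A$ and $(Y,\mathcal Z)$ from Theorem 5.4. Fix $i$ and $d$ with $\mathrm{MMS}_i^d>0$, and take $d$ disjoint bundles that are each worth at least $\mathrm{MMS}_i^d$ to agent $i$. At least $d-|Y|$ of them avoid $Y$.

If one of these lies in a member of $\mathcal Z$, then $u_i(A(i))\ge\mathrm{MMS}_i^d$, because that member is unenvied.

Otherwise, none of them meets a member of $\mathcal Z$ that is a component of $G-Y$. They are then covered by at most $80(n-|Y|)$ unenvied bundles, and additivity gives

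$$u_i(A(i))\ \ge\ \frac{d-|Y|}{80(n-|Y|)}\,\mathrm{MMS}_i^d\ \ge\ \frac d{80n}\,\mathrm{MMS}_i^d.\qquad∎$$

If small separators create few components, Theorem 5.4 also gives a guarantee relative to the whole graph, and additivity is not needed.

**Proposition 6.2.** *Suppose that deleting fewer than $n$ vertices from $G$ never leaves more than $\sigma n$ components, and that the valuations are monotone subadditive functions on all subsets of $V$. Then there are an EFX partial allocation $A$ and a set $Y$ of fewer than $n$ items such that*

$$u_i(A(i))\ge\frac{u_i(V\setminus Y)}{(80+\sigma)\,n}\qquad\text{for every agent }i.$$

*Proof.* The layout in Theorem 5.4 covers $V\setminus Y$ by at most $(80+\sigma)n$ unenvied bundles. Apply subadditivity. ∎

One can take $\sigma=1$ for graphs that are $n$-connected or have a Hamiltonian path, and $\sigma=\Delta$ for graphs of maximum degree $\Delta\ge1$.

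## 7 Concluding remarks

We have shown that, once goods may be left unallocated, no graph stands in the way of combining exact EFX with a constant fraction of the maximin share. Three questions remain.

First, we have not optimized the constant 1/80. It cannot be raised to 1, because MMS allocations need not exist on a cycle (Bouveret et al., 2017). Does requiring EFX lower the best achievable fraction at all? On trees, Theorem 4.1 shows that it does not.

Second, our proofs rely on Kakutani's theorem and do not give a polynomial-time algorithm. Finding one would be interesting even for trees.

Third, our results do not characterize the graphs that guarantee *complete* EF1 allocations for three or more agents, a problem posed by Bilò et al. The menu lemma may help there. It reduces the existence of EFX partial allocations, for all monotone valuations at once, to a construction involving only the graph. An analogue for complete allocations would also have to control where the leftover pieces go.
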